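\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\e{{\mathbf e}}
\def\g{{\mathfrak g}}
\def\su{{\mathfrak{su}}}
\def\Vell{{\mathbb V_\ell}}
\def\cK{{\mathcal K}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\sA{{\mathsf A}}
\def\sS{{\mathsf S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
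\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The algebraization theorem for quaternionic modular forms]{A short proof of the algebraization theorem for modular forms on exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack proved that the cuspidal quaternionic modular forms on the groups of type $F_4$ and $E_n$ are exactly the formal Fourier series with three kinds of symmetry, attached to parabolic subgroups $P$, $Q$ and $R$. We give a shorter proof. One closed formula for an integral of the generalized Whittaker function yields both Fourier-Jacobi expansions and the converse theorem. Convergence follows from a recursion between two suprema. The proof also shows that the $Q$-symmetries are consequences of the other two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
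The quaternionic modular forms of Gross-Wallach \cite{GW}, Wallach \cite{Wal} and Gan-Gross-Savin \cite{GGS} are not holomorphic, but their Fourier expansions resemble those of holomorphic forms. Let $G$ be a quaternionic group of type $F_4$, $E_6$, $E_7$ or $E_8$, attached to a rational Jordan algebra $J=H_3(C)$. Write $S_\ell(G,\C)$ for its space of cuspidal quaternionic modular forms of weight $\ell\geq 1$. By \cite{QDS}, such a form has Fourier coefficients $a_w:G(\A_f)\to\C$ along the Heisenberg parabolic subgroup $P$.

In \cite{Pol}, Pollack lists three sets of relations among the $a_w$. The $P$-symmetries express invariance under $P(\Q)$. The $Q$- and $R$-symmetries say that certain linear combinations of the $a_w$ are the Fourier coefficients of holomorphic forms, on $\widetilde{\SL}_2$ and on groups of type $\SO(2,n)$ respectively. Let $S_\ell^{alg}(G,\C)$ be the space of uniformly smooth families $\{a_w\}$ with all three symmetries. No growth condition is imposed. The first assertion below is the main theorem of \cite{Pol} (Theorem 1.5 there), and the second strengthens it.

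\begin{theorem}[Algebraization of modular forms]\label{thm:main}
For every $\ell\geq1$, taking Fourier coefficients is a linear isomorphism $S_\ell(G,\C)\to S_\ell^{alg}(G,\C)$. Moreover, a uniformly smooth family with the $P$- and $R$-symmetries also has the $Q$-symmetries.
\end{theorem}

Pollack deduces from the isomorphism, by Galois descent, that $S_\ell(G,\C)$ has a basis with algebraic Fourier coefficients. The purpose of this paper is to simplify the proof of the isomorphism. We keep his three steps and shorten each of them.

\subsection{Fourier-Jacobi expansions}
One must first show that cusp forms have the symmetries. We integrate the generalized Whittaker function over one root subgroup and evaluate the result, by Fourier inversion, at every point of $G(\R)$ (Proposition \ref{prop:integral}). The answer is an elementary exponential. It handles $Q$ and $R$ together, and replaces the two separate archimedean computations of \cite{Pol} and the appendix on which they rest.

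\subsection{Converse theorem}
The center of the unipotent radical of $R$ is a quadratic space $(V,q)$. Because our formula holds on all of $G(\R)$, the $P$- and $R$-symmetries directly produce functions $\Psi_T$ on $G(\A)$, for $T\in V(\Q)$ with $q(T)>0$, which are permuted by $R(\Q)$. The identity theorem of \cite{Pol} is not needed. The cusp form we seek is $\sum_T\Psi_T$.

\subsection{The automatic convergence theorem}
Roughly, let $\sA(D)$ be the largest $|a_w|$ with $w$ of discriminant at most $D$, and let $\sS(t)$ be the largest sup norm of a $\Psi_T$ with $q(T)\leq t$. We prove, for large $D$ and $t$, that
\[
\sA(D)\leq D^{O(1)}\,\sS\big(O(D^{1/2})\big),\qquad \sS(t)\leq t^{O(1)}\,\sA(t^{7/4}).
\]
Since $7/8<1$, both grow polynomially. The simplification comes from treating all $T$ at once, without first moving them into a normal form. Only the reduction theory of two fixed groups is then required. This removes from \cite{Pol} the reduction theory of the varying lattices $T^\perp$, the estimates on Schwartz spaces, the division into cases by the content of $T$, and the second Sturm bound, for $\SL_2$.

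\subsection{Earlier work}
The plan of combining reduction theory with a quantitative Sturm bound is Pollack's \cite{Pol}, as is the count of exponents that makes it succeed. He applies the same plan to holomorphic forms in \cite{PolS,PolH}. Its antecedents include the work of Ibukiyama-Poor-Yuen \cite{IPY} and Bruinier-Raum \cite{BR}. Our contour integral for the Whittaker function is a Penrose transform, of the kind used by Neitzke-Pioline-Vandoren \cite{NPV} and G\"unaydin-Neitzke-Pavlyk-Pioline \cite{GNPP}. Special cases of Proposition \ref{prop:integral} are computed in \cite{JMNPR} and \cite{Pol}; see also \cite{McG}.

From \cite{Pol} we take definitions but no results. We rely on the Fourier expansion of \cite{QDS}, which is needed to state the theorem, and on classical facts about algebraic groups, automorphic forms and the Weil representation.

\section{Notation}
We write $\e(z)=e^{2\pi iz}$, and $\psi$ for the character of $\Q\backslash\A$ with $\psi_\infty=\e$. Implied constants may depend on $G$, $\ell$, and any fixed level, lattice or compact set.

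\subsection{The quaternionic groups}
Let $C$ be a rational composition algebra with positive-definite norm, and $J=H_3(C)$. Regard $H_2(C)$ as the lower right block of $J$. Let $G$ be a connected linear algebraic group with the Lie algebra
\[
\g=\mathfrak{sl}_3\oplus\mathfrak m(J)^0\oplus(V_3\otimes J)\oplus(V_3\otimes J)^\vee
\]
of \cite[section 4]{QDS}, whose conventions we follow. The group $G(\R)$ is connected; let $K$ be its standard maximal compact subgroup. The adjoint action is written $gv$.

The relative root system has type $F_4$. Number the simple roots along the diagram, long roots first. The standard maximal parabolic subgroups omitting the first, second and fourth are $P=M_PN_P$, $Q=M_QN_Q$ and $R=M_RN_R$. Each defines a grading of $\g$. By $\SL_2$ we mean the subgroup of $M_Q\cap M_R$ generated by $E_{12}$ and $E_{21}$.

\subsection{The Heisenberg parabolic}
Put $E=E_{13}$, and let $Z$ be its root subgroup. The group $P$ is the stabilizer of $\Q E$, and $pE=\nu(p)E$ defines a character $\nu$. We have $\Lie N_P=W\oplus\Q E$, where $W$ consists of the elements
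\[
(a,b,c,d)=aE_{12}+v_1\otimes b+\delta_3\otimes c+dE_{23}.
\]
The bracket is $[w,w']=\langle w,w'\rangle E$, with $\langle w,w'\rangle=ad'-(b,c')+(c,b')-da'$. For $n\in N_P$, let $\langle w,n\rangle$ be the pairing of $w$ with the $W$-component of $\log n$. For $m\in M_P$ set $w\cdot m=\nu(m)m^{-1}w$, and extend this right action trivially to $N_P$. The quartic form $q_J$ gives the discriminant $\Delta(w)=|q_J(w)|$, with $\Delta(w\cdot m)=\nu(m)^2\Delta(w)$. The norm $\|w\|^2=a^2+(b,b)+(c,c)+d^2$ is invariant under $K\cap M_P$.

\subsection{The orthogonal parabolic}\label{ss:R}
The grading defined by $R$ splits $W$ as $W^0\oplus W^1\oplus W^2$, where
\[
W^0=\{(a,b,c_{11}e_{11},0):b\in H_2(C)\},\qquad W^2=\{(0,b_{11}e_{11},c,d):c\in H_2(C)\}
\]
are isotropic, and $W^1$ is a non-degenerate subspace of dimension $4\dim C$. Put $E'=v_2\otimes e_{11}$, a highest root vector of $M_P$. The degree two part of $\g$ is $V=\Q E\oplus W^2\oplus\Q E'$. It carries the form
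\[
q\big(sE+(0,b_{11}e_{11},c,d)+s'E'\big)=ss'-b_{11}d+\det(c),
\]
of Witt index $3$ and signature $(3,3+\dim C)$. We write $(v,v)=2q(v)$. Up to a compact ideal, the even part of $\g$ is the orthogonal Lie algebra of $V$ plus a hyperbolic plane. Thus $R$ acts on $V$ by similitudes, and $\Spin(V)$ maps to $M_R$. The similitude character $\lambda$ is positive on $R(\R)$. Set $T^g=\lambda(g)g^{-1}T$, so that $(T^g,v)=(T,gv)$ and $q(T^g)=\lambda(g)q(T)$.

By Witt's theorem, $\Spin(V)(\Q)$ is transitive on isotropic lines, and on vectors with a given nonzero value of $q$. Likewise $\Spin(T^\perp)(\Q)$ is transitive on the isotropic lines of $T^\perp$ when $q(T)>0$. In each case a hyperbolic plane is available to correct the spinor norm.

The two parabolic subgroups are linked by the map
\begin{equation}\label{eq:Tw}
T(w)=[E',w]=-(0,ae_{11},e_{11}\times b,c_{11})\in W^2.
\end{equation}
One has $(T(w),v)=\langle w,v\rangle$ for $v\in W^2$, hence $T(w\cdot m)=T(w)^m$ for $m\in M_P\cap R$. Also
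\begin{equation}\label{eq:qT}
w\cdot\exp(sE')=w-sT(w),\qquad q(T(w))=\tfrac12\langle w,[E',w]\rangle=(b^\#-ac)_{11}.
\end{equation}

\section{Review of quaternionic modular forms}
Here we recall the Fourier expansion and draw some easy consequences.

\subsection{The Fourier expansion}
The group $K$ acts on $\Vell=\mathrm{Sym}^{2\ell}(\C^2)$ through its distinguished factor $\su_2$. Let $\mathbf x,\mathbf y$ be the standard basis of $\C^2$. A quaternionic modular form of weight $\ell$ is an automorphic form $\varphi:G(\Q)\backslash G(\A)\to\Vell$ that satisfies $\varphi(gk)=k^{-1}\varphi(g)$ and is killed by the Schmid operator $D_\ell$. This is a differential operator that commutes with left translation.

Put $r_0=(1,-i1_J,-1_J,i)$ and $\alpha_w(m)=\langle w,mr_0\rangle$, so that
\begin{equation}\label{eq:alpha}
\alpha_w(1)=(\tr b-d)+i(a-\tr c).
\end{equation}
For $w\in W(\R)$, write $w>0$ if $q_J(w)<0$ and $\alpha_w$ has no zero on $M_P(\R)$.

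\begin{theorem}[\cite{QDS}]\label{thm:QDS}
Let $w>0$. Up to a scalar, there is exactly one smooth function $W_w:G(\R)\to\Vell$ of moderate growth with $D_\ell W_w=0$ and $W_w(ngk)=\e(\langle w,n\rangle)k^{-1}W_w(g)$ for $n\in N_P(\R)$, $k\in K$. For $m\in M_P(\R)$ and $\alpha=\alpha_w(m)$, it is given by
\[
W_w(m)=\nu(m)^\ell|\nu(m)|\sum_{|v|\leq\ell}\Big(\frac{|\alpha|}{\alpha}\Big)^{v}K_v(2\pi|\alpha|)\frac{\mathbf x^{\ell+v}\mathbf y^{\ell-v}}{(\ell+v)!(\ell-v)!}.
\]
The constant term along $Z$ of any $\varphi\in S_\ell(G,\C)$ is $\varphi_Z(g)=\sum_{w\in W(\Q),\,w>0}a_w(g_f)W_w(g_\infty)$.
\end{theorem}

The formula gives $W_w(mg)=\nu(m)^\ell|\nu(m)|W_{w\cdot m}(g)$. Our $W_w$ is called $W_{2\pi w}$ in \cite{Pol}.

\begin{lemma}\label{lem:pos}
The elements $w>0$ form the orbit of $w_*=\re r_0$ under $M_P(\R)^0$. For each of them there is $p\in(M_P\cap R)(\R)$ with $w\cdot p$ on the circle $\{\re(e^{i\theta}r_0)\}$. Moreover $q(T(w))>0$ and $|\alpha_w(1)|\geq\|w\|$.
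\end{lemma}
\begin{proof}
Using unipotent elements and the spectral theorem, arrange that $a\neq0$, $b=0$ and $c$ is diagonal. The diagonal elements of $W(\R)$ form the representation $(\R^2)^{\otimes3}$ of $\SL_2(\R)^3$. There $q_J$ is the hyperdeterminant, and $r_0=z^{\otimes 3}$ with $z=(1,-i)$. As $q_J(w)<0$, we have $w=\re(z_1\otimes z_2\otimes z_3)$ with $z_j,\bar z_j$ independent. Up to positive scalars, we can move each $z_j$ to $z$ or $\bar z$. If both occur then $\alpha_w(1)=0$. So $w$ is in the orbit of $w_*$.

The group $(K\cap M_P)^0$ scales $r_0$ by a unitary character, so the Iwasawa decomposition provides $p$. By \eqref{eq:qT}, $q\circ T=1$ on the circle, and hence $q(T(w))>0$. Finally, as in \cite[section 10]{Pol}, expanding \eqref{eq:alpha} gives
\[
|\alpha_w(1)|^2=\|w\|^2+2\tr(b^\#-ac)+2\tr(c^\#-db).
\]
Each of the six diagonal entries in these traces is $q(T(w'))>0$ for a Weyl translate $w'$ of $w$.
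\end{proof}

It follows that
\begin{equation}\label{eq:decay}
\|W_w(nmk)\|\ll|\nu(m)|^{\ell+1}K_\ell(2\pi\|w\cdot m\|).
\end{equation}
The lower bound on $|\alpha_w|$ also shows that the derivatives of $W_w$ have moderate growth. By uniqueness, $W_w$ is then an eigenfunction of the center $\mathcal Z(\g)$ of the enveloping algebra.

The next argument goes back to \cite{GGS}.

\begin{lemma}\label{lem:unique}
Let $F$ be a continuous function on $G(\A)$, left-invariant under $\SL_2(\Q)$ and under $\exp(\Q E_{13}+\Q E_{23})$. If $F_Z=0$, then $F=0$.
\end{lemma}
\begin{proof}
Expand $F$ along $\exp(\A E_{13}+\A E_{23})$. Every character that occurs is $\SL_2(\Q)$-conjugate to one that is trivial on $Z$.
\end{proof}

\subsection{The $P$-symmetries}
\begin{definition}
A \emph{$P$-family} consists of functions $a_w:G(\A_f)\to\C$, one for each rational $w>0$, all right-invariant under one compact open subgroup $U$, and satisfying the \emph{$P$-symmetries}
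\[
a_w(ng_f)=\psi(\langle w,n\rangle)a_w(g_f),\qquad a_w(\gamma g_f)=\nu(\gamma)^{-\ell}|\nu(\gamma)|^{-1}a_{w\cdot\gamma}(g_f)
\]
for $n\in N_P(\A_f)$ and $\gamma\in M_P(\Q)$.
\end{definition}

Put $\Psi_w(g)=a_w(g_f)W_w(g_\infty)$. Then $\Psi_w(\gamma g)=\Psi_{w\cdot\gamma}(g)$ for $\gamma\in P(\Q)$. Let $g_f$ range over a compact set, and $m$ over $M_P(\A_f)$. Invariance under $N_P(\A_f)\cap g_fUg_f^{-1}$ shows that
\begin{equation}\label{eq:support}
a_w(mg_f)\neq0\ \Longrightarrow\ w\cdot m\text{ lies in a fixed compact subgroup of }W(\A_f).
\end{equation}
In particular, the $w$ with $a_w(g_f)\neq0$ lie in a lattice. By \eqref{eq:decay} and \eqref{eq:support}, we may define
\[
\overline a_w(g_f)=\int_{\A_f}a_w(\exp(sE')g_f)\,ds,\qquad \overline W_w(g)=\int_\R W_w(\exp(sE')g)\,ds.
\]

\section{The Weil representation}
This section sets up the $Q$- and $R$-symmetries in a common notation.

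\subsection{Heisenberg groups}
In case $Q$, fix a positive-definite $B\in J$. In case $R$, fix a positive-definite $T'\in H_2(C)$; we call the vectors $(0,0,T',0)\in V$ \emph{normal}. Define the following data.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 &\text{case }Q&\text{case }R\\ \hline
N&N_Q&N_R\\
w_0&(0,B,0,0)&(0,-e_{11}\times T',0,0)\\
T=T(w_0)&(0,0,-e_{11}\times B,0)&(0,0,T',0)\\
L&\SL_2&\text{derived group of }\mathrm{Stab}_{M_R}(T)\\
\cU&\Q E_{23}&W^2\cap T^\perp\\
\tau_0&(i,0,0,0)&-i(1,0,-e_{11},0)\\
\rho&\frac12\dim J-1&\dim C
\end{array}
\]
In both cases $L$ fixes $T$. Write the degree one part of $\Lie N$ as $X\oplus Y$, with $X\subset\Lie M_P$ and $Y\subset W$. Let $N'\subset N$ be the subgroup of degree at least two. Let $\chi$ be its character $\psi(\langle w_0,\cdot\rangle)$ in case $Q$, and $\psi((T,\cdot))$ in case $R$.

The map $x\mapsto[x,w_0]$ is injective on $X$. Indeed, over $\R$ we may take $B$ or $T'$ to be the identity matrix, where this is immediate. So $\langle w_0,[x,y]\rangle$ pairs $X$ and $Y$ perfectly, and $X\oplus Y$ is a polarized symplectic space. Let $\widetilde L$ be the pullback to $L$ of the metaplectic double cover of $\Sp(X\oplus Y)$. The group $L(\Q)$ lifts canonically to $\widetilde L(\A)$.

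Let $\omega$ be the Weil representation of $N(\A)\rtimes\widetilde L(\A)$ on the Schwartz space $\cS(X(\A))$, obtained by inducing $\chi$ from $\exp(Y)N'$. Put $\Theta(h;\phi)=\sum_{x\in X(\Q)}\omega(h)\phi(x)$ for $h\in N(\A)$. We use two standard facts (\cite{Weil}, \cite[section 1]{Ike}).
\begin{enumerate}
\item[(T1)] The map $\phi\mapsto\Theta(\cdot\,;\phi)$ is a bijection onto the smooth functions on $N(\Q)\backslash N(\A)$ that transform by $\chi$. The constant term of $\Theta(\cdot\,;\phi)$ along $Y$, evaluated at $\exp x$, is $\phi(x)$.
\item[(T2)] One has $\Theta(\gamma h\gamma^{-1};\omega(\gamma)\phi)=\Theta(h;\phi)$ for $\gamma\in L(\Q)$. Hence a function of the form $hr\mapsto\Theta(h;\omega(r)\Phi(r))$ is left $L(\Q)$-invariant if and only if $\Phi$ is.
\end{enumerate}

\subsection{The Gaussian}
In case $R$, let $X_0=X(\R)$, and let $\omega_0$ be the archimedean component of $\omega$. In case $Q$, the pair $(\SL_2,X=v_2\otimes J)$ has the Weil representation of the quadratic form $-(B,x^\#)$. For this form $E'$ is isotropic, and its orthogonal complement is $\{x:[x,T]=0\}$. Let $X_0=(E')^\perp/\R E'$, with Weil representation $\omega_0$. Splitting off a hyperbolic plane shows that
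\begin{equation}\label{eq:Pi}
\Pi:\cS(X(\R))\to\cS(X_0),\qquad\Pi\phi(x)=\int_\R\phi(x+sE')\,ds,
\end{equation}
intertwines $\omega$ with $\omega_0$.

The group $L(\R)$ is connected, and its symmetric space is the tube domain $\cH\subset\Lie(L\cap N_P)\otimes\C$ containing $\tau_0$. The action and the factor of automorphy are given by
\[
r\exp(\tau)=\exp(r\tau)\,p,\qquad j(r,\tau)=\nu(p)^{-1}.
\]
Here $p$ lies in the parabolic subgroup of $L(\C)$ opposite to $L\cap P$, and $\nu$ is evaluated on its Levi component. We have $\det(p|X_0)=j(r,\tau)^{2\rho}$. In case $Q$ this holds because $p$ acts by the scalar $j(r,\tau)$. In case $R$, $X$ is dual to $W^1$, on which the Levi component acts as a symplectic similitude with multiplier $\nu(p)$. So an element of $\widetilde L(\R)$ determines a square root $j^\rho$ of $j^{2\rho}$.

For $\tau\in\cH$ put
\[
\phi_\tau(x)=\e\big(\tfrac12\langle\ad(x)^2w_0,\tau\rangle\big),\qquad x\in X_0.
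\]
For real $\tau$, multiplication by this function is the operator $\omega_0(\exp\tau)$. Thus $\phi_\tau$ is the Gaussian attached to the complex Lagrangian $\exp(\tau)X_0$. We check in Proposition \ref{prop:gauss} that $\phi_{\tau_0}$ decays at infinity. The classical transformation law of Gaussians, with factor $\det(c\tau+d)^{-1/2}=\det(p|X_0)^{-1/2}$ \cite[chapter 4]{Fol}, then reads
\begin{equation}\label{eq:gauss}
\omega_0(r)\phi_{\tau_0}=j(r,\tau_0)^{-\rho}\phi_{r\tau_0}.
\end{equation}

\subsection{The $Q$- and $R$-symmetries}
Let $\cU^+$ be the set of $u\in\cU$ with $w_0+u>0$. Moving $w_0+u$ to the form $(0,b,0,d)$ with $b$ diagonal shows that $\cU^+$ consists of the rational points of the open cone dual to $\im\cH$. For $u\in\cU^+$ and $r\in\widetilde L(\R)$, put
\[
\cW_u(r)=j(r,\tau_0)^{\rho-\ell}\,\e(\langle u,r\tau_0\rangle).
\]
Given a $P$-family, let $a^*_w=a_w$ in case $Q$ and $a_w^*=\overline a_w$ in case $R$. Fix $g_f\in G(\A_f)$. For $r=r_fr_\infty\in\widetilde L(\A)$, consider the formal series
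\begin{equation}\label{eq:Phi}
\Phi(r)=\sum_{u\in\cU^+}\cW_u(r_\infty)\,\omega(r_f)^{-1}f_u,\qquad f_u(x)=a^*_{w_0+u}(\exp(x)r_fg_f).
\end{equation}
For fixed $r_f$, the $f_u$ lie in a single finite-dimensional subspace of $\cS(X(\A_f))$. Indeed, they are invariant under a common open subgroup, and by \eqref{eq:support} the vector $[x,w_0]$ is uniformly bounded on their supports.

\begin{definition}\label{def:sym}
A $P$-family has the \emph{$Q$-symmetries}, respectively the \emph{$R$-symmetries}, if for all $w_0$ of that case, all $g_f$ and all $\phi\in\cS(X(\A_f))$, the series $\int_{X(\A_f)}\Phi(r)(x)\phi(x)\,dx$ is the Fourier expansion of a cusp form on $\widetilde L(\A)$. The space of $P$-families with both symmetries is $S_\ell^{alg}(G,\C)$.
\end{definition}

Equivalently, \eqref{eq:Phi} converges absolutely and is left $L(\Q)$-invariant. Cuspidality is then automatic, since the series is a holomorphic form on $\cH$ whose expansion at every $r_f$ is supported in the open cone.

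\begin{remark}
This is \cite[Definition 9.4]{Pol}, where the contragredient of $\omega$ acts on $\phi$. In case $Q$, take $u=-nE_{23}$; the weight is $\ell+1-\frac12\dim J$. In case $R$, take $u=-u_1$; the weight is $\ell-\dim C$. There $\tau\mapsto[\tau,E']$ identifies $\cH$ with the conjugate of the tube domain of \cite{Pol}, and our series is the conjugate of his. He states the $R$-symmetries on $L(\A)$, through a splitting of the cover that extends the lift of $L(\Q)$. Any such splitting identifies genuine automorphic forms on $\widetilde L$ with automorphic forms on $L$, so the conditions agree. We never need a splitting.
\end{remark}

\section{The explicit integral}
We now evaluate $\overline W_w$. This is the only integral of a special function in the paper.

\subsection{A formula on all of $G(\R)$}
Let $\kappa$ be the invariant form on $\g$ with $\kappa(E_{13},E_{31})=1$. In \cite[section 5]{QDS}, $\su_2\otimes\C$ is given the $\mathfrak{sl}_2$-triple
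\[
e_\ell=\tfrac14(ie+f)\otimes r_0,\qquad f_\ell=\tfrac14(ie-f)\otimes\bar r_0,\qquad h_\ell=[e_\ell,f_\ell].
\]
Here $e\otimes w$ is our $w$, and $f\otimes w=[E_{31},w]$. The only nonzero pairings of the triple with $E$ and with $w\in W$ are
\[
\kappa(E,h_\ell)=-\tfrac i2,\qquad\kappa(w,e_\ell)=-\tfrac14\langle w,r_0\rangle,\qquad\kappa(w,f_\ell)=\tfrac14\langle w,\bar r_0\rangle.
\]
For $\zeta=\zeta_1\mathbf x+\zeta_2\mathbf y$, put $\epsilon(\zeta)=\zeta_1^2e_\ell-\zeta_1\zeta_2h_\ell-\zeta_2^2f_\ell$. This is the endomorphism $\det(\zeta,\cdot)\zeta$ of $\C^2$, so $\epsilon$ is $K$-equivariant. To $g\in G(\R)$ and $\zeta$, attach the linear form on $\g$
\[
\eta(v)=\kappa(g^{-1}v,\epsilon(\zeta)).
\]
If $g=nm\in P(\R)$ and $\zeta=t\mathbf x+\mathbf y$, then $g^{-1}w=m^{-1}(w+\langle w,n\rangle E)$ gives
\begin{equation}\label{eq:eta}
\eta(E)=\frac{it}{2\nu(m)},\qquad\frac{\eta(w)}{\eta(E)}=\langle w,n\rangle+\frac i2\Big(t\,\alpha_w(m)+t^{-1}\overline{\alpha_w(m)}\Big)\qquad(w\in W(\R)).
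\end{equation}

Let $\mu:\g_\R\to\su_2$ be the orthogonal projection, with the norm on $\su_2$ scaled so that $|\mu(E)|=1$. The binary quadratic form $\kappa(v,\epsilon(\zeta))$ has discriminant $-\frac14|\mu(v)|^2$, and its zeros are the eigenvectors of $\mu(v)$. So \eqref{eq:eta} gives
\begin{equation}\label{eq:mu}
\nu(m)^2\,|\mu(g^{-1}w)|^2=\langle w,n\rangle^2+|\alpha_w(m)|^2.
\end{equation}

The group $K\cap M_R$ splits $V(\R)$ into irreducible positive and negative subspaces, of dimensions $3$ and $3+\dim C$. The map $\mu$ is equivariant and nonzero on $V(\R)$. It therefore kills the second subspace and is a similarity on the first. Hence
\begin{equation}\label{eq:muV}
|\mu(v)|\asymp\|v\|\quad\text{for }v\in V(\R)\text{ with }q(v)>0.
\end{equation}
For the same reason, if $g\in R(\R)$ and $\zeta$ is a unit vector, then
\begin{equation}\label{eq:z}
\eta|_V=(z,\cdot)\quad\text{with}\quad q(z)=0,\quad(z,\bar z)=c_0/\lambda(g),
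\end{equation}
for a constant $c_0>0$.

\begin{proposition}\label{prop:integral}
Let $w>0$, $T=T(w)$ and $g\in G(\R)$. There is a line $\C\zeta$, depending only on $g^{-1}T$, for which $\eta(T)=0$, $\im(\eta(w)/\eta(E))>0$ and
\[
\overline W_w(g)=\frac{c_\ell}{|\mu(g^{-1}T)|}\,\eta(E)^{-\ell}\,\e\Big(\frac{\eta(w)}{\eta(E)}\Big)\,\zeta^{2\ell},\qquad c_\ell=\frac{(i/2)^\ell}{2\,(2\ell)!}.
\]
\end{proposition}
\begin{proof}
By $K$-equivariance, we may take $g=nm$ with $m\in(M_P\cap R)(\R)$. Put $\alpha=\alpha_w(m)$ and $\beta=\alpha_T(m)$. Then $\beta\neq0$, by \eqref{eq:mu} and \eqref{eq:muV} applied to $m^{-1}T$. Every $w+sT$ is positive, so the line $\alpha+\R\beta$ misses $0$. There is thus a unique $t_0$ with $|t_0|=1$, $t_0\beta\in i\R$ and $\re(t_0\alpha)>0$.

Rotating the contour in the usual integral for $K_v$ gives, whenever $\re(t_0z)>0$,
\[
\Big(\frac{|z|}z\Big)^vK_v(2\pi|z|)=\frac12\int_\R t^ve^{-\pi(tz+\bar z/t)}\,d\theta,\qquad t=t_0e^\theta.
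\]
Apply this to $z=\alpha+s\beta$. With $\zeta=t\mathbf x+\mathbf y$, Theorem \ref{thm:QDS} and \eqref{eq:eta} yield
\[
W_{w+sT}(g)=c_\ell|\nu(m)|\int_\R\eta(E)^{-\ell}\,\e\Big(\frac{\eta(w)}{\eta(E)}\Big)\,\zeta^{2\ell}\,\e(s\sigma(\theta))\,d\theta,
\]
where $\sigma(\theta)=\eta(T)/\eta(E)=\langle T,n\rangle\pm|\beta|\sinh\theta$. The map $\sigma$ is a diffeomorphism of $\R$. Since
\[
\im(\eta(w)/\eta(E))=\re(t_0\alpha)\cosh\theta,
\]
the rest of the integrand is a Schwartz function of $\sigma$. By Fourier inversion, integrating over $s$ evaluates it at $\sigma=0$ and divides by $|\sigma'|$. At that point \eqref{eq:mu} gives
\begin{equation}\label{eq:cosh}
|\sigma'|=|\beta|\cosh\theta=|\nu(m)|\,|\mu(g^{-1}T)|.
\end{equation}
This proves the formula.

The line $\C\zeta$ is one of the two eigenlines of $\mu(g^{-1}T)\neq0$, which are distinguished by the sign of the imaginary eigenvalue. It varies continuously with $(w,g)$, and these pairs form a connected set by Lemma \ref{lem:pos}. So the sign is constant, and the line depends only on $g^{-1}T$.
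\end{proof}

For fixed $T$, write $\eta_g$ for the form $\eta$ of the proposition, taking for $\zeta$ a unit vector that depends only on $g^{-1}T$. If $h$ fixes $T$, then $g$ and $hg$ have the same $\zeta$ and the same $\mu(g^{-1}T)$, and $\eta_{hg}(v)=\eta_g(h^{-1}v)$.

\subsection{Restriction to the Jacobi groups}
Return to the data of section 4. Let $\mathfrak z$ be the top degree part of $\Lie N$, which is $\Q E_{13}+\Q E_{23}$ or $V$. Say that $g$ \emph{lies over} $\tau$ if $\eta_g$ is proportional on $\mathfrak z$ to $\kappa(\cdot,\exp(\tau)E_{31})$. Then $rg$ lies over $r\tau$ for $r\in L(\R)$, and
\begin{equation}\label{eq:over}
\eta_{rg}(E)=j(r,\tau)\eta_g(E),\qquad\eta_{rg}(v)/\eta_{rg}(E)=\langle v,r\tau\rangle\quad(v\in\mathfrak z\cap W).
\end{equation}

\begin{lemma}\label{lem:over}
\begin{enumerate}
\item In both cases, the identity lies over $\tau_0$.
\item In case $Q$, $\eta_r(w_0)/\eta_r(E)$ is independent of $r\in L(\R)$, and $\eta_r([X,w_0])=0$.
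\item In case $R$, every $g\in M_R(\R)$ lies over a point of $\cH$, and
\[
\eta_g(w_0)/\eta_g(E)=i|\mu(T^g)|,\qquad\eta_g([X,w_0])=0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (3). By the Iwasawa decomposition, we may take $g=nm\in(P\cap M_R)(\R)$. Then $\langle w_0,n\rangle=0$, as $W^0$ is isotropic. By \eqref{eq:Tw} and \eqref{eq:alpha}, $\alpha_{T(w')}(1)=i\alpha_{w'}(1)$ for $w'\in W^0$. Taking $w'=w_0\cdot m$ gives $\alpha_{w_0}(m)=-i\beta\lambda(m)/\nu(m)$, in the notation of the last proof. So $t_0\alpha_{w_0}(m)$ is real, and \eqref{eq:eta} and \eqref{eq:cosh} give $\eta_g(w_0)/\eta_g(E)=\pm i|\mu(T^g)|$.

The vector $z$ of \eqref{eq:z} is isotropic and orthogonal to $T$, with $(z,\bar z)>0$. It therefore equals $\eta_g(E)\exp(\tau)E'$ for some $\tau$ in $\cH$ or its conjugate, and $g$ lies over $\tau$. Proposition \ref{prop:integral} gives
\[
\pm|\mu(T^g)|+\im\langle u,\tau\rangle>0\quad\text{for all }u\in\cU^+.
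\]
Letting $u\to0$ shows that the sign is $+$, and letting $u\to\infty$ shows that $\tau\in\cH$. Finally, the triple $e_\ell,h_\ell,f_\ell$ involves only diagonal elements of $J$. So $\su_2$ is orthogonal to the $M_R$-stable space $X\oplus Y$, which contains $[X,w_0]$.

For (1), take $g=1$. Then $\beta\in i\R$, so $t=t_0$ is the sign of $\re\alpha_{w_0+u}(1)$. This sign is $+$ in case $Q$ and $-$ in case $R$. By \eqref{eq:eta},
\[
\eta_1(v)/\eta_1(E)=\pm i(\tr b-d)\quad\text{for }v=(a,b,c,d),
\]
and this equals $\langle v,\tau_0\rangle$ on $\mathfrak z\cap W$.

For (2), the last formula shows that $\eta_1$ kills $[X,w_0]=\delta_3\otimes J^\vee$, which $\SL_2$ fixes. The ratio $\eta_r(w_0)/\eta_r(E)$ is right-invariant under $\SO(2)\subset K$. It is also left-invariant under upper triangular matrices, since they scale $w_0$ and $E$ equally.
\end{proof}

\begin{proposition}\label{prop:gauss}
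Let $g_1=1$ in case $Q$, and let $g_1\in M_R(\R)$ be any element over $\tau_0$ in case $R$. There is a nonzero $c(g_1)\in\Vell$ such that, for all $u\in\cU^+$, $x\in X_0$ and $r\in\widetilde L(\R)$,
\[
\overline W_{w_0+u}(\exp(x)rg_1)=c(g_1)\,\cW_u(r)\,\omega_0(r)\phi_{\tau_0}(x).
\]
In case $R$, $\|c(g_1)\|$ is a fixed multiple of $\lambda(g_1)^{\ell/2+1}y^{-1}e^{-2\pi y}$, where $y=|\mu(T^{g_1})|$.
\end{proposition}
\begin{proof}
The element $\exp(x)r$ fixes $T$, and $\exp(x)$ fixes $E$. For reasons of degree,
\[
\exp(-x)(w_0+u)=w_0-[x,w_0]+\big(u+\tfrac12\ad(x)^2w_0\big),
\]
with the last term in $\mathfrak z\cap W$. Apply $\eta_{rg_1}$, using Lemma \ref{lem:over} for the first two terms and \eqref{eq:over} for the last. Proposition \ref{prop:integral} gives
\[
\overline W_{w_0+u}(\exp(x)rg_1)=c(g_1)\,j(r,\tau_0)^{-\ell}\,\e(\langle u,r\tau_0\rangle)\,\phi_{r\tau_0}(x),
\]
where $c(g_1)$ is the right side of that proposition at $g_1$, with $w_0$ in place of $w$. By \eqref{eq:decay} and the injectivity of $x\mapsto[x,w_0]$, the left side tends to $0$ as $x\to\infty$ in $X_0$. So $\phi_{\tau_0}$ decays, and \eqref{eq:gauss} gives the formula. For the last claim, note that $|\mu(g_1^{-1}T)|=y/\lambda(g_1)$. Also $z=\eta_{g_1}(E)\exp(\tau_0)E'$, so $|\eta_{g_1}(E)|^2$ is a fixed multiple of $1/\lambda(g_1)$ by \eqref{eq:z}.
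\end{proof}

\section{The Fourier-Jacobi expansions}
In this section we show that cusp forms have the symmetries. We then build, from the $P$- and $R$-symmetries, the functions that should be the Fourier coefficients along $V$.

Fix a $P$-family. For $w>0$ and $T\in T(w)+\Q E$, put
\[
\Psi_{w,T}(g)=\int_\A\psi(-s(T,E'))\,\Psi_w(\exp(sE')g)\,ds.
\]
The coset $w+\Q T(w)$ is an orbit of $\exp V(\Q)$. The sum of the $\Psi_{w'}$ over this coset converges by \eqref{eq:decay} and \eqref{eq:support}, and its Fourier coefficients along $V$ are the $\Psi_{w,T}$. So $\Psi_{w,T}$ depends only on the coset and on $T$, and
\begin{equation}\label{eq:equiv}
\Psi_{w,T}(pg)=\Psi_{w\cdot p,T^p}(g)\qquad(p\in(P\cap R)(\Q)).
\end{equation}
For $T\in V(\Q)$ with $T\perp E$ and $q(T)>0$, consider the formal sum over cosets
\begin{equation}\label{eq:PsiT}
\Psi_T=\sum_{w\bmod\Q T(w),\ \ T(w)\in T+\Q E}\Psi_{w,T}.
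\end{equation}

Suppose $T$ is normal. The map $x\mapsto[x,w_0]$ is a bijection $X\to W^1$, so these cosets have unique representatives $(w_0+u)\cdot\exp x$ with $u\in\cU^+$ and $x\in X(\Q)$. Thus
\[
\Psi_T(g)=\sum_{x\in X(\Q)}\sum_{u\in\cU^+}(\overline a_{w_0+u}\overline W_{w_0+u})(\exp(x)g).
\]
Each $\overline a_{w_0+u}\overline W_{w_0+u}$ transforms by $\chi$ under $\exp(Y)N'$. So Proposition \ref{prop:gauss} gives, for $h\in N_R(\A)$, $r\in\widetilde L(\A)$ and $g_1\in M_R(\R)$ over $\tau_0$,
\begin{equation}\label{eq:theta}
\Psi_T(hrg_fg_1)=c(g_1)\,\Theta\big(h;\omega(r)(\Phi(r)\otimes\phi_{\tau_0})\big).
\end{equation}
By Lemma \ref{lem:over}(3), every element of $R(\R)$ has the form $hrg_1$. Hence, if the series $\Phi$ converge absolutely, then \eqref{eq:PsiT} converges absolutely and locally uniformly on all of $G(\A)$.

\begin{theorem}[Fourier-Jacobi expansion]\label{thm:FJ}
The Fourier coefficients of any $\varphi\in S_\ell(G,\C)$ have the $P$-, $Q$- and $R$-symmetries.
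\end{theorem}
\begin{proof}
The $P$-symmetries follow from the $P(\Q)$-invariance of $\varphi_Z$. As $\varphi$ is bounded, evaluating $\Psi_w$ at an $m\in M_P(\R)$ with $w\cdot m=w_*$ gives $|a_w(g_f)|\ll_\varphi\Delta(w)^{(\ell+1)/2}$. So \eqref{eq:Phi} converges absolutely in both cases. It remains to see that $\Phi$ is $L(\Q)$-invariant.

In case $R$, $\Psi_T$ is the $T$-th Fourier coefficient of $\varphi$ along $V$, and so is $L(\Q)$-invariant. Now apply \eqref{eq:theta} and (T2).

In case $Q$, let $\varphi_\chi$ be the $\chi$-th Fourier coefficient of $\varphi$ along $N'$. By (T1) and (T2), we have $\varphi_\chi(hrg_f)=\Theta(h;\omega(r)\Phi'(r))$ for an $L(\Q)$-invariant function $\Phi'$ with values in $\cS(X(\A))\otimes\Vell$, and
\[
\omega(r)\Phi'(r)(x)=\sum_{u\in\cU^+}\Psi_{w_0+u}(\exp(x)rg_f).
\]
Apply the operator \eqref{eq:Pi} term by term, as \eqref{eq:decay} allows. Proposition \ref{prop:gauss} gives $\Pi\Phi'(r)=c(1)\,\Phi(r)\otimes\phi_{\tau_0}$. So $\Phi$ is invariant.
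\end{proof}

\emph{From now on, $\{a_w\}$ is a $P$-family with the $R$-symmetries.} Put $T_*=E+E'$, so that $q(T_*)=1$.

\begin{proposition}\label{prop:PsiT}
There are continuous, right $U$-invariant, $K$-equivariant functions $\Psi_T:G(\A)\to\Vell$, for all $T\in V(\Q)$ with $q(T)>0$, with the following properties.
\begin{enumerate}
\item If $T\perp E$, then \eqref{eq:PsiT} converges absolutely and locally uniformly to $\Psi_T$.
\item $\Psi_T(\exp(v)g)=\psi((T,v))\Psi_T(g)$ for $v\in V(\A)$, and $\Psi_T(\gamma g)=\Psi_{T^\gamma}(g)$ for $\gamma\in R(\Q)$.
\item The number $b(T,g_f)=\sup\{\|\Psi_T(g_fg)\|:g\in R(\R),\ T^g=T_*\}$ is finite. Uniformly in $T$, $g_f$ and $g\in R(\R)$,
\[
\|\Psi_T(g_fg)\|\ll e^{-|\mu(T^g)|}\,b(T,g_f).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T_0$ be normal. By the $R$-symmetries, \eqref{eq:theta} and (T2), the series $\Psi_{T_0}$ converges and is $L(\Q)$-invariant. Suppose $\gamma\in R(\Q)$ and $T=T_0^\gamma\perp E$. Then $\Q\gamma E$ is an isotropic line in $T_0^\perp$. By subsection \ref{ss:R}, $\gamma=rp$ with $r\in L(\Q)$ and $p\in(P\cap R)(\Q)$. By \eqref{eq:equiv}, the series $\Psi_T(g)$ converges to $\Psi_{T_0}(pg)=\Psi_{T_0}(\gamma g)$. In particular, $\Psi_{T_0}$ is invariant under the whole stabilizer of $T_0$. Every $R(\Q)$-orbit with $q>0$ contains a normal vector. Choose one, $T_0$, in each orbit, and define $\Psi_{T_0^\gamma}(g)=\Psi_{T_0}(\gamma g)$. This gives (1) and (2).

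By (2), it suffices to prove (3) for normal $T$. For archimedean $h$ and $r$, the theta factor in \eqref{eq:theta} is a finite sum of products of a cusp form and a theta function. Each product is bounded, because cusp forms decrease rapidly on Siegel sets and theta functions grow moderately. So $b(T,g_f)$ is finite.

Now write $g=hrg_1$, and choose $g_2\in M_R(\R)$ over $\tau_0$ with $T^{g_2}=T_*$. With $y=|\mu(T^g)|$, we have $\lambda(g_1)/\lambda(g_2)=q(T^g)\ll y^2$ by \eqref{eq:muV}. Hence \eqref{eq:theta} and Proposition \ref{prop:gauss} give
\[
\|\Psi_T(g_fg)\|=\frac{\|c(g_1)\|}{\|c(g_2)\|}\,\|\Psi_T(g_fhrg_2)\|\ll y^{\ell+1}e^{-2\pi y}\,b(T,g_f).\qedhere
\]
\end{proof}

\section{The converse theorem}
We now define the two suprema of the introduction, and show that polynomial bounds for them produce a cusp form.

By the Iwasawa decomposition and the finiteness of class numbers, there is a compact set $\cK$ with $G(\A_f)=(P\cap R)(\Q)\,\cK$. By \eqref{eq:support}, Proposition \ref{prop:PsiT}(2) and $U$-invariance, one lattice $\Lambda\subset\g$ contains every $w$ for which $a_w$ is nonzero on $\cK$, and every $T$ for which $\Psi_T$ is nonzero on $\cK\times G(\R)$.

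Choose a compact open subgroup $K_f$ with $G(\A_f)=R(\A_f)K_f$, and define the height
\[
H(T,pk)=q(T)/|\lambda(p)|_{\A_f}\qquad(p\in R(\A_f),\ k\in K_f).
\]
The product formula gives $H(T,\gamma g_f)=H(T^\gamma,g_f)$ for $\gamma\in R(\Q)$. The height is left $N_P(\A_f)$-invariant in $g_f$, and $H(T,g_f)\asymp q(T)$ for $g_f$ in a compact set. Put
\begin{align*}
\sA(D)&=\sup\{|a_w(g_f)|:g_f\in\cK,\ \Delta(w)\leq D\},\\
\sS(t)&=\sup\{\|\Psi_T(g)\|:g\in G(\A),\ H(T,g_f)\leq t\}.
\end{align*}
By $R(\Q)$-equivariance, $\sS(t)$ is unchanged if we require $g_f\in\cK$.

\begin{theorem}[Converse Theorem]\label{thm:converse}
If $\sA$ and $\sS$ are bounded by polynomials, then $\Psi=\sum_T\Psi_T$ lies in $S_\ell(G,\C)$ and has Fourier coefficients $a_w$.
\end{theorem}
\begin{proof}
For $g_f\in\cK$ and $g\in R(\R)$, Proposition \ref{prop:PsiT}(3) and \eqref{eq:muV} give, for some $c>0$,
\[
\sum_T\|\Psi_T(g_fg)\|\ll\sum_{T\in\Lambda\cap V}\|T\|^{O(1)}e^{-c\|T^g\|}\ll\|g\|^{O(1)}.
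\]
So the sum converges locally uniformly, and $\Psi$ is $R(\Q)$-invariant and of moderate growth. As a function on $G(\R)$, it is a locally uniform limit of linear combinations of left translates of $W_{w_*}$. In the sense of distributions, it is therefore killed by $D_\ell$ and is an eigenfunction of $\mathcal Z(\g)$. Being $K$-equivariant, it is smooth by elliptic regularity.

The series $\sum_{w>0}\Psi_w$ converges absolutely, by \eqref{eq:decay} and the bound on $\sA$. Its Fourier coefficients along $V$ are the $\Psi_T$ with $T\perp E$. These are also the coefficients of $\Psi_Z$. Hence
\[
\Psi_Z=\sum_{w>0}\Psi_w,
\]
which is $P(\Q)$-invariant.

Let $\gamma\neq1$ be a rational point of the root subgroup opposite to the fourth simple root. It lies in $M_P$, centralizes $\mathfrak{sl}_3$, and is not in $R$. Lemma \ref{lem:unique} applies to $\Psi(\gamma g)-\Psi(g)$, so $\Psi$ is $\gamma$-invariant. By the Bruhat decomposition, $R(\Q)$ is a maximal subgroup of $G(\Q)$. Thus $\Psi$ is $G(\Q)$-invariant.

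Finally, let $M_1N_1$ be a standard maximal parabolic subgroup, so that $Z\subset N_1$. If $\langle w,\cdot\rangle$ vanishes on $W\cap\Lie N_1$, then $w\cdot a=w$ for all $a$ in the split central torus of $M_1$. The character $\nu$ is nontrivial on this torus, so $\Delta(w)=0$. No such $w$ occurs in $\Psi_Z$. The constant term of $\Psi$ along $N_1\cap N_P$ therefore vanishes, and so does the one along $N_1$.
\end{proof}

\section{Reduction theory}
We use two theorems of Borel and Harish-Chandra \cite[sections 9, 12, 13]{Bor}. Let $M$ be a connected semisimple $\Q$-group and $\Gamma$ an arithmetic subgroup.
\begin{enumerate}
\item[(R1)] One has $M(\R)=\Sigma A^+\Omega$. Here $\Omega$ is compact, $\Sigma\subset M(\Q)$ is a finite union of cosets $\Gamma\gamma$, and $A^+$ is the set of points in the real identity component of a maximal $\Q$-split torus at which all simple roots exceed a fixed positive constant.
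\item[(R2)] In a rational representation of $M$, the points of a $\Gamma$-stable lattice on a closed orbit form finitely many $\Gamma$-orbits.
\end{enumerate}
The set $\Sigma$ is relatively compact in $M(\A_f)$, so its elements and their inverses have bounded denominators.

\subsection{The Heisenberg Levi subgroup}
Let $\Sigma$ be as in (R1) for the derived group $M_P^{der}$, and let $\Lambda^+=\{w\in\Lambda\cap W:w>0\}$. For $m\in M_P(\R)$, put $|w|_m=|\nu(m)|^{-1/2}\|w\cdot m\|$. On $\Lambda^+$ we have $|w|_m\gg\Delta(w)^{1/4}\gg1$.

\begin{lemma}\label{lem:redP}
For each $m\in M_P(\R)$ there is $\gamma\in\Sigma$ such that, for all $w\in\Lambda^+$,
\[
q(T(w\cdot\gamma))\ll|w|_m^2\qquad\text{and}\qquad\|w\cdot\gamma\|\ll|w|_m^{O(1)}.
\]
\end{lemma}
\begin{proof}
The center of $M_P$ and right translation by $K\cap M_P$ do not affect $|w|_m$. So we may assume $m=\gamma ak\in\Sigma A^+\Omega$. Then $w\cdot\gamma=aw'$, where $w'=km^{-1}w$ has $\|w'\|\ll|w|_m$. Let $\beta$ be the highest root of $M_P^{der}$, which is the root of $E'$. By \eqref{eq:qT},
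\[
2q(T(w\cdot\gamma))=\langle w',[a^{-1}E',w']\rangle\ll\beta(a)^{-1}|w|_m^2.
\]
Since $\beta(a)\gg1$, this is the first bound. The left side is a positive rational number with bounded denominator, so $\beta(a)\ll|w|_m^2$. Every simple root occurs in $\beta$ and is bounded below at $a$. Thus all simple roots are $\ll|w|_m^2$ at $a$, which gives the second bound.
\end{proof}

\begin{lemma}\label{lem:sum}
There is $c>0$ such that, for $0<\delta\leq1$, $D\geq0$ and $m\in M_P(\R)$ with $|\nu(m)|\geq\delta$,
\[
\sum_{w\in\Lambda^+,\ \Delta(w)\geq D}\Delta(w)^{\ell/2}\,\|W_w(m)\|\ll\delta^{-O(1)}\exp(-c\,\delta^{1/2}D^{1/4}).
\]
\end{lemma}
\begin{proof}
Put $x=|\nu(m)|^{1/2}|w|_m$, so that $|\nu(m)|\ll x^2$. By \eqref{eq:decay},
\[
\|W_w(m)\|\ll x^{2\ell+2}K_\ell(2\pi x)\ll e^{-2x}\leq\exp(-\delta^{1/2}|w|_m)\exp(-c\,\delta^{1/2}D^{1/4}).
\]
We have $\Delta(w)\ll|w|_m^4$. By Lemma \ref{lem:redP}, the number of $w\in\Lambda^+$ with $|w|_m\leq n$ is $\ll n^{O(1)}$, uniformly in $m$. It remains to note that $\sum_{n\geq1}n^{O(1)}\exp(-\delta^{1/2}n)\ll\delta^{-O(1)}$.
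\end{proof}

\subsection{The orthogonal group}
The next lemma takes the place of Schlickewei's theorem on small isotropic subspaces \cite{Sch}, which \cite{Pol} applies to each $T^\perp$. The device of cutting an isotropic subspace with $T^\perp$ appears, for a different purpose, in \cite[section 11]{Pol}.

\begin{lemma}\label{lem:redR}
Suppose $T\in\Lambda\cap V$, $g\in R(\R)$ and $T^g=T_*$. Then there is a nonzero isotropic $v\in\Lambda\cap V$ with $v\perp T$ and $\|g^{-1}v\|\ll q(T)^{3/4}$.
\end{lemma}
\begin{proof}
On $V$, the element $g^{-1}$ is $q(T)^{1/2}$ times an isometry. Apply (R1) to $\SO(V)$. The determinant of $a\in A^+$ on the standard maximal isotropic subspace is bounded below. So there is a totally isotropic lattice $I\subset\Lambda\cap V$ of rank $3$ such that $g^{-1}I$ has covolume $\ll q(T)^{3/2}$ in its span.

The fixed linear form $(T_*,\cdot)$ takes on $g^{-1}I$ the values $(T,I)$. These have bounded denominators. They are not all zero, since $q\leq0$ on $I^\perp$. The kernel is therefore a lattice of rank $2$ and covolume $\ll q(T)^{3/2}$. Apply Minkowski's theorem to it.
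\end{proof}

\section{Quantitative Sturm bound}
Here we compare the coefficients $a_w$ with the sup norms of the $\Psi_T$, in both directions. The first direction is Hecke's argument.

\begin{lemma}\label{lem:hecke}
Each $\sS(t)$ is finite. For $g_f$ in a fixed compact set, $w>0$ and $T=T(w)$,
\[
|a_w(g_f)|\ll\Delta(w)^{\ell/2}\,q(T)\,\sS(H(T,g_f)).
\]
\end{lemma}
\begin{proof}
Take an arithmetic subgroup of $\Spin(V)(\Q)$ that preserves $\Lambda$ and fixes each of the finitely many cosets $g_fU$ meeting $\cK$. By (R2), it has finitely many orbits on the $T\in\Lambda\cap V$ with $0<q(T)\ll t$. So $\sS(t)$ is finite by Proposition \ref{prop:PsiT}.

Let $N_P^T=\{n\in N_P:\langle T,n\rangle=0\}$. The terms of \eqref{eq:PsiT} transform under $N_P^T(\A)$ by the characters $\psi(\langle w,\cdot\rangle)$, and distinct cosets give distinct characters. So $\Psi_{w,T}=\overline a_w\overline W_w$ is a Fourier coefficient of $\Psi_T$, and has norm at most $\sS(H(T,g_f))$ on $N_P(\A_f)g_f\times G(\R)$. Take $p$ as in Lemma \ref{lem:pos}. We have $p^{-1}E'=\nu(p)\lambda(p)^{-1}E'$. By Proposition \ref{prop:integral}, $\|\overline W_{w\cdot p}(1)\|$ is bounded below on the circle. Hence
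\[
\|\overline W_w(p)\|=|\nu(p)|^\ell\lambda(p)\,\|\overline W_{w\cdot p}(1)\|\gg\Delta(w)^{-\ell/2}q(T)^{-1}.
\]
This proves the stated bound for $|\overline a_w(ng_f)|$, uniformly in $n\in N_P(\A_f)$.

Put $f(s)=a_w(\exp(sE')g_f)$, a Schwartz function on $\A_f$. By the $P$-symmetries, its Fourier transform satisfies $|\hat f(\langle T,n\rangle)|=|\overline a_w(ng_f)|$. As $f$ is invariant under a fixed open subgroup, $\hat f$ is supported in a fixed compact set. So $|f(0)|\ll\sup|\hat f|$, which proves the lemma.
\end{proof}

\begin{theorem}[Quantitative Sturm bound]\label{thm:sturm}
For all large $t$, one has $\sS(t)\leq t^{O(1)}\sA(t^{7/4})$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:PsiT}, $\sS(t)$ is at most a constant times the supremum of $\|\Psi_T(g)\|$ over the pairs with
\[
H(T,g_f)\leq t,\qquad g_f\in\cK,\qquad T\in\Lambda,\qquad g_\infty\in R(\R),\qquad T^{g_\infty}=T_*.
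\]
Take such a pair, and let $v$ be given by Lemma \ref{lem:redR}. Choose $\gamma\in R(\Q)$ with $\gamma v\in\Q E$. After multiplying $\gamma$ on the left by an element of $(P\cap R)(\Q)$, we also have $\gamma g_f\in\cK$. Then $\gamma\in\cK\cK^{-1}$ has bounded denominators. So $\gamma v=sE$ with $|s|\gg1$, and $\|(\gamma g_\infty)^{-1}E\|\ll t^{3/4}$.

Replace $(T,g)$ by $(T^{\gamma^{-1}},\gamma g)$. This changes neither $\Psi_T(g)$ nor the height. Now $T\perp E$, $g_f\in\cK$, and $g_\infty=nmk$ with $|\nu(m)|\gg t^{-3/4}$.

Let $\mathcal T$ be the set of $w>0$ with $T(w)\in T+\Q E$. By \eqref{eq:PsiT}, $\|\Psi_T(g)\|$ is at most the average of $\sum_{w\in\mathcal T}\|\Psi_w(\exp(v)g)\|$ over $v\in V(\Q)\backslash V(\A)$. This sum is invariant under $V(\Q)$ and under an open subgroup of $V(\A_f)$, so it takes all its values on $V(\R)$. Translating by $V(\R)$ does not change $|\nu(m)|$. Hence
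\[
\|\Psi_T(g)\|\leq\sup_{|\nu(m)|\gg t^{-3/4}}\ \sum_{w\in\mathcal T\cap\Lambda^+}|a_w(g_f)|\,\|W_w(m)\|.
\]

If $\Delta(w)\leq t^{7/4}$, then $|a_w(g_f)|\leq\sA(t^{7/4})$. For the other $w\in\mathcal T$, note that $H(T(w),g_f)=H(T,g_f)\leq t$, so Lemma \ref{lem:hecke} gives $|a_w(g_f)|\ll\Delta(w)^{\ell/2}\,t\,\sS(t)$. Apply Lemma \ref{lem:sum} with $\delta\asymp t^{-3/4}$, first for $D=0$ and then for $D=t^{7/4}$. In the second case $\delta^{1/2}D^{1/4}\asymp t^{1/16}$. We obtain, for some $c>0$,
\[
\sS(t)\ll t^{O(1)}\sA(t^{7/4})+t^{O(1)}\exp(-c\,t^{1/16})\,\sS(t).
\]
Since $\sS(t)$ is finite, the last term can be absorbed into the left side for large $t$.
\end{proof}

\section{Automatic convergence}
It remains to close the recursion.

\begin{theorem}[Automatic Convergence]\label{thm:AC}
For every $P$-family with the $R$-symmetries, $\sA$ and $\sS$ are bounded by polynomials.
\end{theorem}
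\begin{proof}
Let $g_f\in\cK$, and let $w\in\Lambda^+$ have $\Delta(w)\leq D$. Choose $m$ with $w\cdot m=w_*$, so that $|w|_m\asymp\Delta(w)^{1/4}$. Lemma \ref{lem:redP} gives $\gamma\in\Sigma$ with $q(T(w\cdot\gamma))\ll D^{1/2}$. We have $a_w(g_f)=a_{w\cdot\gamma}(\gamma^{-1}g_f)$, and $\Sigma^{-1}\cK$ is relatively compact. So Lemma \ref{lem:hecke} gives
\[
\sA(D)\ll D^{(\ell+1)/2}\,\sS\big(O(D^{1/2})\big).
\]
In particular $\sA(D)$ is finite. Since $7/8<9/10$, Theorem \ref{thm:sturm} now provides $c>0$ and $D_0>1$ with
\[
\sA(D)\leq D^c\,\sA(D^{9/10})\qquad(D\geq D_0).
\]
Iterating gives $\sA(D)\leq D^{10c}\sA(D_0)$ for $D\geq D_0$. Theorem \ref{thm:sturm} then bounds $\sS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:FJ}, taking Fourier coefficients maps $S_\ell(G,\C)$ into $S_\ell^{alg}(G,\C)$. The map is injective by Lemma \ref{lem:unique}. By Theorems \ref{thm:AC} and \ref{thm:converse}, every $P$-family with the $R$-symmetries comes from a cusp form. This proves surjectivity. By Theorem \ref{thm:FJ} again, it also shows that such a family has the $Q$-symmetries.
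\end{proof}

\begin{thebibliography}{GNPP08}

\bibitem[Bor69]{Bor} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[BWR15]{BR} J. H. Bruinier and M. Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier-Jacobi series}, Forum Math. Pi \textbf{3} (2015), e7.

\bibitem[Fol89]{Fol} G. B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Studies 122, Princeton University Press, 1989.

\bibitem[GGS02]{GGS} W. T. Gan, B. Gross and G. Savin, \emph{Fourier coefficients of modular forms on $G_2$}, Duke Math. J. \textbf{115} (2002), 105--169.

\bibitem[GW96]{GW} B. H. Gross and N. R. Wallach, \emph{On quaternionic discrete series representations, and their continuations}, J. Reine Angew. Math. \textbf{481} (1996), 73--123.

\bibitem[GNPP07]{GNPP} M. G\"unaydin, A. Neitzke, O. Pavlyk and B. Pioline, \emph{Quasi-conformal actions, quaternionic discrete series and twistors: $SU(2,1)$ and $G_{2(2)}$}, arXiv:0707.1669.

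\bibitem[IPY13]{IPY} T. Ibukiyama, C. Poor and D. S. Yuen, \emph{Jacobi forms that characterize paramodular forms}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 111--128.

\bibitem[Ike94]{Ike} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier-Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994), 615--636.

\bibitem[JMN+24]{JMNPR} J. Johnson-Leung, F. McGlade, I. Negrini, A. Pollack and M. Roy, \emph{The quaternionic Maass Spezialschar on split $\mathrm{SO}(8)$}, arXiv:2401.15277.

\bibitem[McG26]{McG} F. McGlade, \emph{On the vanishing and cuspidality of $D_4$ modular forms}, arXiv:2601.21071.

\bibitem[NPV07]{NPV} A. Neitzke, B. Pioline and S. Vandoren, \emph{Twistors and black holes}, arXiv:hep-th/0701214.

\bibitem[Pol20]{QDS} A. Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, Duke Math. J. \textbf{169} (2020), 1209--1280.

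\bibitem[Pol24a]{Pol} A. Pollack, \emph{Automatic convergence and arithmeticity of modular forms on exceptional groups}, arXiv:2408.09519.

\bibitem[Pol24b]{PolS} A. Pollack, \emph{Automatic convergence for Siegel modular forms}, arXiv:2408.16392.

\bibitem[Pol26]{PolH} A. Pollack, \emph{Automatic convergence for holomorphic modular forms}, arXiv:2603.00838.

\bibitem[Sch85]{Sch} H. P. Schlickewei, \emph{Kleine Nullstellen homogener quadratischer Gleichungen}, Monatsh. Math. \textbf{100} (1985), 35--45.

\bibitem[Wal03]{Wal} N. R. Wallach, \emph{Generalized Whittaker vectors for holomorphic and quaternionic representations}, Comment. Math. Helv. \textbf{78} (2003), 266--307.

\bibitem[Wei64]{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}
\end{document}
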